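\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Test}{\mathsf{Test}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of Low Soundness Homomorphism Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
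\maketitle

We give a short, self-contained proof of the main theorem of Mittal and Roy on homomorphism testing in the low-soundness regime. The theorem covers maps (i) from $\F_q^n$ to $\F_q$, (ii) between cyclic groups, (iii) from $\F_q$ to $\F_q^n$, and (iv) from $\Z_{p^r}$ to abelian groups of bounded $p$-rank.

\medskip

In the last three cases, independent uniform queries suffice. The analysis is a union bound and an estimate for a greatest common divisor. In the first case, we subtract a random linear map from the input and compute one probability in two ways.

\medskip

The query counts are unchanged, and every soundness bound is matched or improved. Two points in the original statement are false as printed, and we correct them.

\section{Introduction}

A homomorphism test reads a few values of a function $f:G\to H$ between finite groups and tries to tell whether $f$ resembles a homomorphism. Resemblance is measured by $\agr(f,\phi):=\Pr_{x\sim G}[f(x)=\phi(x)]$.

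\begin{definition}
We call $\Hom(G,H)$ \emph{$(k,\delta,\varepsilon)$-testable} if it has a $k$-query test with two properties.
\begin{itemize}
\item (Completeness) Homomorphisms are always accepted.
\item (Soundness) Every $f$ accepted with probability $\delta$ has $\agr(f,\phi)\ge\varepsilon(\delta)$ for some $\phi\in\Hom(G,H)$.
\end{itemize}
\end{definition}

\paragraph{High Soundness Regime} For $\delta$ near $1$, the Blum--Luby--Rubinfeld check $f(xy)=f(x)f(y)$ works for all finite groups~\cite{BLR90,BCLR07}. Testers that use only uniform samples were studied in this regime by Goldreich and Ron~\cite{GR16}, and by Kelman, Meir, Nayak and Raskhodnikova~\cite{KMNR25}.

\paragraph{Low Soundness Regime} For small $\delta$, that check already fails on cyclic groups~\cite{BCLR07}. Bellare, Coppersmith, H{\aa}stad, Kiwi and Sudan~\cite{BCH95} analyzed it for $(\F_2^n,\F_2)$ with the Fourier transform. Kiwi~\cite{Kiwi03} handled $(\F_q^n,\F_q)$ by adding random coefficients and studying weight distributions. Fourier proofs of his result appear in~\cite{GKS06,Gop13}, and his test was recently carried over to slices~\cite{LMRR26}. Mittal and Roy~\cite{MR25} obtained tests for several further families, including all pairs of cyclic groups. Their main theorem, \cite[Theorem 1.2]{MR25}, is our subject.

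\paragraph{The Existing Proof} In~\cite{MR25}, a tuple of queries is weighted by the kernel size of an evaluation map, so that the acceptance probability is proportional to the moment $\sum_\phi\agr(f,\phi)^k$. For cyclic groups, the normalizing constant is computed for prime powers, multiplied over $p$-components, and bounded by an Euler product. For $(\F_q^n,\F_q)$, tuples are sorted by rank and by the support of their linear relation. The classes are counted up to error terms, and a hierarchy of tests is disentangled by binomial inversion. We know of no simpler treatment of the full theorem.

\subsection{Our Contribution}

We keep the acceptance rule of~\cite{MR25} and use plainer query distributions. None of the computations listed above is then needed.

\begin{tcolorbox}[colframe=teal,colback=white,title={$\Test_k(G,H,\cD_k)$}]
\begin{itemize}
\item Draw $k$ points of $G$ according to $\cD_k$ and query $f$ at them.
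\item Accept exactly when some homomorphism matches all $k$ answers.
\end{itemize}
\end{tcolorbox}

Completeness holds for every $\cD_k$. Throughout, $\delta$ denotes the probability that this test accepts $f$, and
\[
\alpha:=\max_{\phi\in\Hom(G,H)}\agr(f,\phi).
\]

\subsubsection{Homomorphism Testing}

\begin{theorem}[Main theorem]\label{thm:main}
The following bounds hold for every $f:G\to H$.
\begin{enumerate}
\item[(i)] Let $G=\F_q^n$ and $H=\F_q$, and let $k\ge3$ be odd. For the distribution $\cD_k$ of Section~\ref{sec:tofield},
\[
\frac1q+\frac{q-1}{q}\Big(\frac{q\delta-1}{q-1}\Big)^{\frac1{k-2}}\;\le\;\alpha\;\le\;\frac1q+\frac{q-1}{q}\,\delta^{\frac1k}.
\]
In particular, $\alpha\le2\delta^{1/k}$ whenever $\delta\ge q^{-k}$.
\item[(ii)] Let $G=\Z_n$, $H=\Z_m$ and $k\ge4$. For $\cD_k$ uniform on $G^k$, with $\zeta(2)=\pi^2/6$,
\[
\big(\delta/\zeta(2)\big)^{\frac1{k-3}}\;\le\;\alpha\;\le\;\delta^{\frac1k}.
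\]
\item[(iii)] Let $G=\F_q$, $H=\F_q^n$ and $k\ge2$. For $\cD_k$ uniform on $(\F_q^*)^k$,
\[
\frac{q-1}{q}\,\delta^{\frac1{k-1}}\;\le\;\alpha\;\le\;2\delta^{\frac1k}.
\]
\item[(iv)] Let $G=\Z_{p^r}$, let $H$ be abelian of $p$-rank at most $t$, and let $k\ge t+2$. For $\cD_k$ uniform on $G^k$,
\[
\Big(\frac{p-1}{p}\,\delta\Big)^{\frac1{k-t-1}}\;\le\;\alpha\;\le\;\delta^{\frac1k}.
\]
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccc}
\toprule
Part & Queries & Soundness in~\cite{MR25} & Soundness here\\
\midrule
(i) & odd $k\ge3$ & the bound in (i), minus $O(q^{-n})$ & no error term\\[3pt]
(ii) & $k\ge4$ & $(\delta/\zeta(2)^2)^{1/(k-3)}$ (see Remark~\ref{rem:fix}) & $(\delta/\zeta(2))^{1/(k-3)}$\\[3pt]
(iii) & $k\ge2$ & $(1-1/q)\,\delta^{1/(k-1)}$ & the same\\[3pt]
(iv) & $k\ge t+2$ & $((1-1/p)^2\delta)^{1/(k-t-1)}$ & $((1-1/p)\delta)^{1/(k-t-1)}$\\
\bottomrule
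\end{tabular}
\caption{Comparison with Theorem 1.2 of~\cite{MR25}.}
\end{table}

\begin{remark}[Two corrections]\label{rem:fix}
The soundness in case (ii) is printed in~\cite{MR25} as $(\zeta(2)^2\delta)^{1/(k-3)}$, which exceeds $1$ at $\delta=1$. Proposition 3.8 of that paper shows that $\zeta(2)^2$ belongs in the denominator.

The original theorem also asserts $\alpha\le O(\delta^{1/k})$ in all four cases. We prove this in (ii)--(iv). In (i) we prove it for $\delta\ge q^{-k}$, which includes the whole range $\delta\ge1/q$ where the soundness bound is informative. For smaller $\delta$ we keep an additive $1/q$, as does the detailed statement \cite[Theorem 4.8]{MR25}. Without that term the assertion is false, whatever $\cD_k$ is (Proposition~\ref{prop:counter}).
\end{remark}

\paragraph{Combinatorial List Decoding} The list-size bounds of \cite[Theorem 1.3]{MR25} follow in one line (Corollary~\ref{cor:list}). We do not treat the separate automorphism and lifting theorems of that paper.

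\subsection{Technical Overview}

\paragraph{Counting candidates} After the first $s$ queries, call a homomorphism a \emph{candidate} if it matches the answers so far. A candidate survives each further uniform query with probability at most $\alpha$. Hence $\delta$ is at most $\alpha^{k-s}$ times the expected number of candidates. On $\Z_n$, the first $s$ queries generate the subgroup of index $d$ with probability at most $d^{-s}$. In that event at most $d^t$ candidates remain, where $t=1$ for a cyclic target. Summing $d^{t-s}$ proves (ii) and (iv). In (iii), one query leaves a single candidate.

Learning from a first sample and validating on a second is a standard device, used for homomorphisms in~\cite{GR16,KMNR25}. The expected number of candidates equals the $s$-th moment of~\cite{MR25}, and the comparison of moments is theirs. Our point is that a union bound can replace their exact formula. This removes the weights, and a direct gcd estimate then removes the computations that follow them.

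\paragraph{Subtracting a random linear map} For (i), take a random linear combination of values of $f-\phi$, and ask how often it vanishes when $\phi$ is random too. Fixing the points first gives the acceptance probability. Fixing $\phi$ first gives a power of its normalized agreement with $f$.

The resulting identity is a probabilistic form of the MacWilliams and Fourier identities behind~\cite{BCH95,Kiwi03,GKS06,Gop13}. For $q=2$ and $k=3$ it is the identity of~\cite{BCH95}. We claim no novelty for the check itself, which is Kiwi's with one coefficient set to $1$. That choice makes the weights in the identity a probability distribution, so no error terms or case distinctions arise.

\subsection{Outline}

Section~\ref{sec:general} contains the union bound. Section~\ref{sec:cyclic} proves (ii) and (iv), and Section~\ref{sec:vector} proves (i) and (iii). These sections use no outside results. Section~\ref{sec:further} is not part of the proof. It covers the original distributions, the counterexample promised above, and two extensions.

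\subsection{Prelims}

As in~\cite{MR25}, homomorphisms between $\F_q$-vector spaces are $\F_q$-linear maps. The \emph{$p$-rank} of a finite abelian group is the number of cyclic summands of its $p$-component. Odd roots of negative numbers are real roots.

\section{A General Test}\label{sec:general}

For $\vec x=(x_1,\dots,x_j)\in G^j$, define the list of candidates
\[
L(\vec x):=\{\phi\in\Hom(G,H):\phi(x_i)=f(x_i)\text{ for all }i\le j\}.
\]
The test accepts when the list for its $k$ queries is nonempty.

\begin{lemma}[Union bound]\label{lem:union}
Let $\emptyset\ne X\subseteq G$, let $\cD_k$ be uniform on $X^k$, and put $\alpha_X:=\max_\phi\Pr_{x\sim X}[f(x)=\phi(x)]$. For $1\le s<k$,
\[
\alpha_X^k\;\le\;\delta\;\le\;\E|L(x_1,\dots,x_k)|\;\le\;\alpha_X^{k-s}\cdot\E|L(x_1,\dots,x_s)|.
\]
\end{lemma}

\begin{proof}
A best homomorphism matches all $k$ answers with probability $\alpha_X^k$, which gives the first inequality. The second holds because a nonempty list has size at least $1$. For the third, fix $x_1,\dots,x_s$. Each member of $L(x_1,\dots,x_s)$ matches the other $k-s$ answers with probability at most $\alpha_X^{k-s}$.
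\end{proof}

\section{Cyclic Groups}\label{sec:cyclic}

\begin{lemma}[Few candidates]\label{lem:gcd}
Let $G=\Z_n$ and let $H$ be abelian. Suppose that for each $d\mid n$, the equation $dh=0$ has at most $d^t$ solutions $h\in H$. Then
\[
\E_{\vec x\sim G^s}|L(\vec x)|\;\le\;\sum_{d\mid n}d^{\,t-s}.
\]
\end{lemma}

\begin{proof}
Let $d=\gcd(x_1,\dots,x_s,n)$. Modulo $n$, this is an integer combination of the $x_i$. Any two candidates $\phi,\psi$ therefore agree at $d$, that is, $d\cdot(\phi(1)-\psi(1))=0$. A homomorphism is determined by its value at $1$, so $|L(\vec x)|\le d^t$. Finally, the gcd equals a given $d\mid n$ only if every $x_i$ lies in $d\Z_n$, which has probability $d^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iv)]
In a cyclic group, $dh=0$ has at most $d$ solutions. So in (ii), Lemma~\ref{lem:gcd} applies with $t=1$. Take $s=3$, for which its bound is at most $\sum_{d\ge1}d^{-2}=\zeta(2)$.

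In (iv), $d$ is a power of $p$, so the solutions lie in the $p$-component of $H$. This is a sum of at most $t$ cyclic groups, and Lemma~\ref{lem:gcd} applies again. Take $s=t+1$, for which its bound is at most $\sum_{j\ge0}p^{-j}=\frac p{p-1}$.

Lemma~\ref{lem:union} with $X=G$ now gives, respectively,
\[
\alpha^k\le\delta\le\zeta(2)\,\alpha^{k-3}
\qquad\text{and}\qquad
\alpha^k\le\delta\le\frac p{p-1}\,\alpha^{k-t-1}.\qedhere
\]
\end{proof}

\begin{corollary}[List size]\label{cor:list}
The number of homomorphisms with $\agr(f,\phi)\ge\varepsilon$ is at most $\zeta(2)\varepsilon^{-3}$ in case (ii), and at most $\frac p{p-1}\varepsilon^{-(t+1)}$ in case (iv).
\end{corollary}

\begin{proof}
Each of them contributes at least $\varepsilon^s$ to $\E|L(x_1,\dots,x_s)|$.
\end{proof}

\section{Vector Spaces over Finite Fields}\label{sec:vector}

\subsection{Vector Space to Finite Field}\label{sec:tofield}

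Let $G=\F_q^n$, $H=\F_q$ and $\ell=k-2$.

\begin{tcolorbox}[colframe=teal,colback=white,title={The distribution $\cD_k$}]
\begin{itemize}
\item Draw $x,y_1,\dots,y_\ell\in\F_q^n$ and $a_1,\dots,a_\ell\in\F_q^*$ uniformly and independently.
\item Output $(x,x',y_1,\dots,y_\ell)$, where $x'=x+\sum_i a_iy_i$.
\end{itemize}
\end{tcolorbox}

Let $\delta_\ell$ be the probability that $f(x')=f(x)+\sum_ia_if(y_i)$. This equation holds whenever a linear map matches all the answers, so $\delta\le\delta_\ell$. The definition of $\delta_\ell$ also makes sense for $\ell=0$, where $x'=x$ and $\delta_0=1$.

For a random element $U$ of $\F_q$, put
\[
\bias(U):=\frac{q\Pr[U=0]-1}{q-1}.
\]

\begin{fact}[Biases multiply]\label{fact:mult}
If $U,W,a$ are independent and $a$ is uniform in $\F_q^*$, then $\bias(U+aW)=\bias(U)\bias(W)$.
\end{fact}

\begin{proof}
Let $u=\Pr[U=0]$ and $w=\Pr[W=0]$. The sum vanishes when $U=W=0$, or when both are nonzero and $a=-U/W$. This has probability $P=uw+\frac{(1-u)(1-w)}{q-1}$, and expanding gives $(q-1)(qP-1)=(qu-1)(qw-1)$.
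\end{proof}

For a linear map $\phi$, write $g=f-\phi$. With $x,x'$ independent and uniform, define
\[
\beta_\phi:=\bias\big(g(x)\big)=\frac{q\agr(f,\phi)-1}{q-1},
\qquad
\mu_\phi:=\bias\big(g(x)-g(x')\big).
\]
The first quantity is the shifted agreement of~\cite{MR25}. Its maximum over $\phi$ is $\beta:=\frac{q\alpha-1}{q-1}$.

\begin{lemma}[The test computes an average]\label{lem:average}
The numbers $\mu_\phi$ form a probability distribution on the linear maps, and for every $\ell\ge0$,
\[
\frac{q\delta_\ell-1}{q-1}\;=\;\sum_\phi\mu_\phi\,\beta_\phi^{\ell}.
\]
\end{lemma}

\begin{proof}
Draw $x,y_i,a_i$ as in the test. Draw $x'$ and a linear map $\phi$ uniformly, independently of everything else. With $g=f-\phi$, put
\[
z=x-x'+\sum_ia_iy_i,\qquad U=g(x)-g(x')+\sum_ia_ig(y_i).
\]
We compute $\bias(U)$ in two ways, using that bias is an affine function of $\Pr[U=0]$.

First fix $\phi$. By Fact~\ref{fact:mult}, the conditional bias is $\mu_\phi\beta_\phi^\ell$. There are $q^n$ linear maps, so $\bias(U)=q^{-n}\sum_\phi\mu_\phi\beta_\phi^\ell$.

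Next fix everything except $\phi$, and observe that
\[
U=f(x)-f(x')+\sum_ia_if(y_i)-\phi(z).
\]
If $z\ne0$, then $\phi(z)$ is uniform and the conditional bias is $0$. The event $z=0$ has probability $q^{-n}$. Conditioned on it, $x,x',y_i,a_i$ are distributed as in the test, so $U=0$ with probability $\delta_\ell$. Hence $\bias(U)=q^{-n}\frac{q\delta_\ell-1}{q-1}$, and the identity follows.

Taking $\ell=0$ gives $\sum_\phi\mu_\phi=1$. Also $\mu_\phi\ge0$, because $\Pr[g(x)=g(x')]=\sum_{c\in\F_q}\Pr[g(x)=c]^2\ge1/q$.
\end{proof}

\begin{lemma}[Agreement forces acceptance]\label{lem:converse}
We have $\delta\ge\alpha^{k-1}\beta$.
\end{lemma}

\begin{proof}
Let $A$ be the set, of density $\alpha$, on which $f$ agrees with a best linear map. The test accepts if all its queries lie in $A$.

Draw $y_i,a_i$ as in the test and put $v=\sum_ia_iy_i$. Independently, draw a uniform $u\in\F_q^n$ and a uniform pair of distinct scalars $c,c'\in\F_q$. Then $(u+cv,\,u+c'v,\,y_1,\dots,y_\ell)$ has distribution $\cD_k$, with coefficients $(c'-c)a_i$.

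Fix the $y_i$ and $a_i$. The count $N=|\{b\in\F_q:u+bv\in A\}|$ has mean $q\alpha$ over $u$. Since $\E[N^2]\ge(\E N)^2$, the first two queries both lie in $A$ with probability
\[
\frac{\E[N(N-1)]}{q(q-1)}\;\ge\;\frac{q\alpha(q\alpha-1)}{q(q-1)}\;=\;\alpha\beta.
\]
The $y_i$ all lie in $A$ with probability $\alpha^{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\ell=k-2$ is odd, $\beta_\phi^\ell\le\beta^\ell$ for every $\phi$. Lemma~\ref{lem:average} and $\delta\le\delta_\ell$ give $\frac{q\delta-1}{q-1}\le\beta^{k-2}$.

If $\beta\ge0$, then Lemma~\ref{lem:converse} and $\alpha\ge\beta$ give $\beta\le\delta^{1/k}$. If $\beta<0$, this inequality is trivial. Substituting the two bounds on $\beta$ into $\alpha=\frac1q+\frac{q-1}q\beta$ proves the claim.
\end{proof}

\subsection{Finite Field to Vector Space}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $X=\F_q^*$. For $x\in X$, exactly one linear map sends $x$ to $f(x)$. Lemma~\ref{lem:union} with $s=1$ thus gives $\alpha_X^k\le\delta\le\alpha_X^{k-1}$.

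A best map on $X$ agrees with $f$ at $(q-1)\alpha_X\ge1$ points of $X$. Including the point $0$ adds at most one agreement for any map. Therefore $\frac{q-1}q\alpha_X\le\alpha\le2\alpha_X$, and both bounds follow.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further Remarks}\label{sec:further}

\subsection{The Original Distributions}

The same lemmas also give soundness for the tests of~\cite{MR25}. In case (iii), their test is the one above.

In cases (ii) and (iv), they draw $\vec x\in G^k$ with probability proportional to the number $K(\vec x)$ of homomorphisms vanishing on $\vec x$. A nonempty list $L(\vec x)$ is a coset of the group of those homomorphisms. Their acceptance probability is therefore $\delta_{\ker}=\E|L(\vec x)|/\E K(\vec x)$, with $\vec x$ uniform. Let $(s,C)$ be $(3,\zeta(2))$ or $(t+1,\frac p{p-1})$, as in Section~\ref{sec:cyclic}. By Lemmas~\ref{lem:union} and~\ref{lem:gcd}, the numerator lies in $[\alpha^k,C\alpha^{k-s}]$. The denominator is the numerator for $f=0$, so it lies in $[1,C]$. Hence
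\[
\alpha^k/C\;\le\;\delta_{\ker}\;\le\;C\alpha^{k-s}.
\]

In case (i), their check, in the form of \cite[Remark 4.5]{MR25}, also multiplies $x$ and $f(x)$ by a random nonzero scalar. The identity of Lemma~\ref{lem:average} holds with the same proof, and $\mu_\phi$ becomes $\beta_\phi^2$ by Fact~\ref{fact:mult}. Taking $\ell=0$ gives $\sum_\phi\beta_\phi^2\le1$. The lower bound in (i) then follows as before whenever the check passes with probability at least $1/q$.

\subsection{The Additive Term Cannot Be Dropped}

\begin{proposition}\label{prop:counter}
Let $G=\F_2^n$, $H=\F_2$ and $k=3$, with $n\to\infty$. Suppose that $\cD_3$ achieves the soundness in (i) up to $o(1)$, that is, $\alpha\ge\delta-o(1)$ for all $f$. Then some $f$ has $\alpha\ge1/2$ and $\delta=o(1)$.
\end{proposition}

\begin{proof}
Call a triple a \emph{triangle} if its entries are distinct, are nonzero, and sum to zero. Let $\lambda$ be the probability that $\cD_3$ outputs a non-triangle. The distinct nonzero entries of a non-triangle are linearly independent, so every $f$ with $f(0)=0$ passes on it.

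A uniformly random $f$ with $f(0)=0$ therefore has $\E\delta=(1+\lambda)/2$. It has $\E\alpha\le1/2+o(1)$, by Hoeffding's inequality and a union bound over the $2^n$ linear maps. Soundness forces $\lambda=o(1)$.

Now let $f$ be the indicator of $G\setminus\{0\}$. It fails on every triangle, so $\delta=\lambda$. Yet it agrees with each nonzero linear map on at least half of $G$.
\end{proof}

\subsection{Fewer Queries}

Remark 3.9 of~\cite{MR25} raises the possibility of a three-query test for arbitrary cyclic groups. Capping the union bound at $1$ gives one.

\begin{proposition}
For $G=\Z_n$ and $H=\Z_m$, the test with three uniform queries satisfies $\alpha\ge\delta/(3+2\ln(3/\delta))$ whenever $\delta>0$.
\end{proposition}

\begin{proof}
Since $\delta>0$, we have $\alpha>0$. Fix $x_1,x_2$ and let $d=\gcd(x_1,x_2,n)$. By the proof of Lemma~\ref{lem:gcd}, there are at most $d$ candidates, so the test accepts with probability at most $\min(1,d\alpha)$. Thus
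\[
\delta\;\le\;\sum_{d\le1/\alpha}\frac\alpha d+\sum_{d>1/\alpha}\frac1{d^2}\;\le\;\alpha\Big(3+\ln\frac1\alpha\Big).
\]
The right side is at most $3\sqrt\alpha$, so $1/\alpha\le(3/\delta)^2$. Substitute this into the logarithm.
\end{proof}

For $\Z_{p^r}$, the rank assumption can be removed at the cost of a factor $k$. The argument is the sample compression bound of Littlestone and Warmuth~\cite{LW86}.

\begin{proposition}
For $G=\Z_{p^r}$, any finite group $H$ and any $k\ge2$, the test with $k$ uniform queries satisfies $(\delta/k)^{1/(k-1)}\le\alpha\le\delta^{1/k}$.
\end{proposition}

\begin{proof}
The upper bound is in Lemma~\ref{lem:union}. For each $x$ with $L(x)\ne\emptyset$, fix some $\phi_x\in L(x)$. The subgroups of $G$ form a chain, so some query $x_i$ generates a subgroup containing all the queries. If the test accepts, the matching homomorphism equals $\phi_{x_i}$ on this subgroup. Then $\phi_{x_i}$ matches the other $k-1$ answers. For each fixed $i$ that event has probability at most $\alpha^{k-1}$, so $\delta\le k\alpha^{k-1}$.
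\end{proof}

\end{document}
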